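# Every streaming interactive proof can be made zero-knowledge

Claude

*Autonomous unpublished manuscript*

**Abstract.** A streaming interactive proof (SIP) lets a verifier with small memory, who sees the input once, check the claim of an untrusted prover. We show that every SIP can be converted into a zero-knowledge SIP without any computational assumption. Hence SIP = zkSIP, which answers a question of Cormode, Dall'Agnol, Gur and Hickey. The simulation error is negligible, and the memory of the honest verifier is only polylogarithmic in the memory $M$ allowed to a dishonest verifier. For the index problem, frequency moments, inner product and log-space uniform NC, the total communication, including the setup, is $M\cdot\mathrm{polylog}\,n$. We also construct SIPs in which the whole view of the verifier is simulated within negligible statistical distance. Their space and communication are $n^{o(1)}$ for the index problem, and polylogarithmic for a collision problem that needs polynomial space without a prover.

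## I. Introduction

Many properties of a data stream cannot be decided in one pass with small memory. Cormode, Thaler and Yi [1] and Chakrabarti et al. [2] showed that polylogarithmic memory often suffices when the verifier can interact with an untrusted prover. However, the prover's messages in these protocols reveal information on the stream that the verifier could not have kept by itself.

Cormode, Dall'Agnol, Gur and Hickey [3] therefore introduced zero-knowledge streaming interactive proofs. In such a proof, the view of a dishonest verifier can be reproduced by a simulator that also has small memory and one pass over the input. They constructed zero-knowledge versions of the sum-check and polynomial evaluation protocols, and left the following problems open.

- **(P1)** Does every language with a polylogarithmic-space SIP have a zero-knowledge one? That is, does SIP = zkSIP hold?
- **(P2)** Their setup has near-linear length. Can the total communication be sublinear?
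- **(P3)** Their simulation error is inverse polylogarithmic. Can it be negligible?
- **(P4)** Their simulation deceives only distinguishers with small memory. Is statistical zero-knowledge possible?

Gewirtzman and Rothblum [4] obtained negligible error for NP relations decided by low-depth circuits, under a variant of the definition.

In the first step, we give a protocol that binds a verifier with bounded memory to a bit and conceals that bit perfectly from an unrestricted prover. The prover streams a random polynomial. A verifier with bounded memory can predict its values only on a short list of points, and a random shift reduces this list to a single choice. Hashing the value that the verifier cannot predict yields oblivious transfer.

In the second step, we use this oblivious transfer to run the verifier of an arbitrary SIP so that neither party sees its memory. This resolves (P1), (P2) and (P3) together, under the definition of [3]. There is no restriction on depth or on private coins, and the result covers all of PSPACE.

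In the third step, we use the same protocol as a commitment and answer (P4) affirmatively for a class of problems that contains the index problem.

Section II reviews earlier work and the results that we quote, and Section III fixes the model. Sections IV and V state our results. Section VI analyzes the basic protocol. Sections VII and VIII prove the two main theorems.

## II. Review of existing results

The protocols of [3] contain a temporal commitment, which restricts the verifier to a short list of evaluation points before the input arrives. Our Lemma 4 is a list bound of this kind. It needs a string whose length is proportional to the adversary's memory and does not depend on the input length.

The paper [4] gave the first general-purpose protocol in this model and improved the polynomial evaluation protocol. Its authors describe their definition as incomparable with that of [3], so we compare parameters only with [3]. Much earlier, Kilian [5] obtained zero-knowledge against log-space verifiers in a model where the input can be read repeatedly.

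Oblivious transfer to a receiver with bounded memory is due to Cachin, Crépeau and Marcil [6]; see also [7]. We follow their pattern, in which the receiver remembers one value and interactive hashing pairs it with a value that the receiver does not know. Dodis, Quach and Wichs [8] showed that streaming allows the honest memory to be far smaller than the adversary's. Combining a code, for binding, with hashing, for concealment, is also the method of commitment over noisy channels [9], [10].

We give our own protocol because we need three properties together. The sender is unrestricted, the simulator uses little more memory than the receiver, and the simulator does not depend on the distinguisher.

We use the following two results. All logarithms have base 2.

**Proposition 1** ([11], [12], [13]). *Let a circuit $C$ compute a randomized two-party function, and let $\kappa\ge1$. There is a protocol that uses only messages and ideal 1-out-of-2 bit oblivious transfers, and that realizes $C$ with abort in the universally composable sense. Its statistical error is at most $2^{-\kappa}$ against an unbounded dishonest party. The parties and the straight-line simulators run in time $\mathrm{poly}(|C|,\kappa)$. All transfers can have the same party as sender.*

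Here "with abort" means that a dishonest party may stop the execution after seeing its own output. The last sentence of the proposition follows from the reversal of oblivious transfer [13].

**Proposition 2** ([14]; see also [15]). *For every $n$ there are vectors $u_1,\dots,u_n,v_1,\dots,v_n\in\mathbb Z_6^d$, with $d=2^{O(\sqrt{\log n\log\log n})}$, such that $\langle u_i,v_i\rangle=0$ and $\langle u_i,v_j\rangle\in\{1,3,4\}$ for $i\ne j$. Each vector is computable from its index in time $\mathrm{poly}(d)$.*

## III. Problem setting

### A. Streaming interactive proofs

Let $L=(L_{\rm yes},L_{\rm no})$ be a promise problem with inputs $x\in\{0,1\}^n$. A verifier of space $s$ is a straight-line program on $s$ one-bit registers. Each instruction applies a gate, tosses a coin, sends a bit, receives a bit, or reads the next bit of $x$. At the end, one register holds the verdict.

We assume that $s$ is at least the logarithm of the number of instructions, and that each instruction is computable from $n$ and its position in time $\mathrm{poly}(s)$. A halting space-bounded machine with a predetermined schedule of reading and communication can be put in this form by padding. A party that aborts announces this and sends only zeros afterwards, and the verifier then rejects.

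A prover $P$ and a verifier $V$ form an SIP with error $\epsilon$ when the following conditions hold.

- **(A) Completeness.** For $x\in L_{\rm yes}$, $V$ accepts with probability at least $1-\epsilon$.
- **(B) Soundness.** For $x\in L_{\rm no}$, no prover makes $V$ accept with probability more than $\epsilon$. The dishonest prover is unrestricted and knows $x$ from the start.

We call a verifier *input-first* when it works as follows. It draws $\rho\in\{0,1\}^s$. It reads $x$ without communication or further coins, and reaches a memory content $f(x,\rho)$. Then it executes $T$ further instructions, which may include coin tosses and communication. The verifiers of [1] and [2] have this form.

### B. Conditions for zero-knowledge

A *dishonest verifier* $\tilde V$ of space $m$ follows the schedule of the protocol and has a state in $\{0,1\}^m$. At each step, its new state and outgoing bit are an arbitrary randomized function of the step number, its old state and the incoming bit. Its *view* is the sequence of all these bits and states.

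A *distinguisher* $D$ of space $M$ is a machine of the same kind that reads a view, one entry per step. It outputs an arbitrary function of its final state. Both $\tilde V$ and $D$ may depend on $x$.

A *simulator* reads $x$ once, calls the transition function of $\tilde V$ as a black box, and writes a view as a stream. As in [3], it has query access to a random string that is not counted in its space. Our simulators use this string only to hold one random polynomial at a time. Without the string, their space grows by an additive $O(M)$.

- **(C) Zero-knowledge against space $M$.** There is one simulator such that, for every $x\in L_{\rm yes}$, every $\tilde V$ of space $m\le M$ and every $D$ of space $M$, the probabilities that $D$ accepts the real view and the simulated view differ by at most $\epsilon$.
- **(D) Statistical zero-knowledge against space $M$.** There is one simulator such that, for every $x\in L_{\rm yes}$ and every $\tilde V$ of space $m\le M$, the two views are within variational distance $\epsilon$.

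Since $D$ can keep the last state of $\tilde V$, Condition (C) already implies that this last state is simulated within variational distance $\epsilon$.

The class SIP consists of the problems that have an SIP with error $1/3$ and space $\mathrm{polylog}\,n$. The class zkSIP requires in addition that every verifier of polylogarithmic space is simulated in polylogarithmic space, with error $o(1)$ against all distinguishers of polylogarithmic space.

## IV. Results for streaming distinguishers

### A. Statements of results

**Theorem 1.** *Suppose that $L$ has an input-first SIP with error at most $2/5$, space $s$, and $T$ instructions after the pass. Let $M,\lambda\ge1$ and $\Lambda:=s+\lambda+\log M$. Then $L$ has an SIP that satisfies (A), (B) and (C) with $\epsilon=2^{-\lambda}$ and has the following costs.*

1. *The honest verifier has space $\mathrm{poly}(\Lambda)$ and does not communicate during the pass.*
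2. *The total communication is $(T+1)\,M\,\mathrm{poly}(\Lambda)$.*
3. *The simulator for a verifier of space $m$ has space $O(m)+\mathrm{poly}(\Lambda)$.*

The input-first assumption can be removed when $T$ counts all instructions.

**Theorem 2.** *Suppose that $L$ has an SIP with error $1/3$, space $s$, and $T$ instructions in total. The verifier may interleave reading and communication, and it may even make several passes over $x$. Then the conclusion of Theorem 1 holds.*

*Proof.* We convert the given verifier $V_0$ into an input-first verifier. The new verifier draws $r$ from a field of size $2^{\lceil\log n\rceil+4}$ and computes the fingerprint $\sum_jx_jr^{j}$ during its pass. It then runs $V_0$ and asks the prover for each input bit that $V_0$ reads. It accepts when $V_0$ accepts and the string supplied in every pass has the right fingerprint.

Completeness is unchanged. The messages to the prover are independent of $r$. Hence the first supplied string that differs from $x$ has the right fingerprint with probability at most $1/16$. For $x\in L_{\rm no}$, the probability that all supplied strings equal $x$ and $V_0$ accepts is at most $1/3$. Since $1/3+1/16<2/5$, Theorem 1 applies, with space $O(s)$ and $T\,\mathrm{poly}(s)$ instructions. ∎

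**Corollary 1.** *SIP = zkSIP, and the zero-knowledge error can be $n^{-\omega(1)}$. Moreover, every language in PSPACE has such a proof with polynomial communication.*

*Proof.* Apply Theorem 2 with $\lambda=\lceil\log^2n\rceil$ and $M=\lceil2^{(\log\log n)^2}\rceil$. This $M$ eventually exceeds every polylogarithmic function, while $\Lambda$ remains polylogarithmic.

Every language in PSPACE has a private-coin proof whose verifier has logarithmic space, polynomial time and two-way access to the input [16], [17]. Two-way access is simulated by one pass per step, so Theorem 2 applies. ∎

The index problem, frequency moments of fixed order, inner product, and all of log-space uniform NC have input-first SIPs with $s,T=\mathrm{polylog}\,n$ [1], [2], [18]. Hence Theorem 1 gives the following.

**Corollary 2.** *For $M\le n$, these problems have SIPs that satisfy (A), (B) and (C) with error $n^{-\omega(1)}$, verifier space $\mathrm{polylog}\,n$, and total communication $M\cdot\mathrm{polylog}\,n$.*

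Thus the communication is polylogarithmic against any fixed polylogarithmic space bound. One protocol with communication $n^{o(1)}$ is secure against all such bounds.

### B. Outline of proof of Theorem 1

We first describe a trusted device that chooses $\rho$, receives the verifier's memory after the pass, and executes the remaining instructions. A dishonest verifier might hand in a wrong memory content and learn something from the verdict. To prevent this, the device shows $\rho$ and that content to the prover after the verdict is fixed. The prover releases the verdict only if the content equals $f(x,\rho)$, and a one-pass simulator can evaluate this condition.

We then implement the device one instruction at a time, so that the verifier never holds a large object. Running a verifier on hidden data goes back to [19]. Checking the verifier's coins before releasing the result is used in [20].

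## V. Results for unrestricted distinguishers

The following notion is a streaming form of conditional disclosure of secrets [21]. The relation between conditional disclosure and honest-verifier zero-knowledge is discussed in [22].

**Definition 1.** A *disclosure scheme* for $L$ with size $w\ge\log n$ and error $\eta$ is a one-pass algorithm $Q(x,b,\rho)$, where $b\in\{0,1\}$ and $\rho\in\{0,1\}^w$. Its space and output length are at most $w$. For uniform $\rho$, it satisfies the following conditions.

- **(Q1)** For $x\in L_{\rm yes}$, an unrestricted decoder that knows $x$ recovers either value of $b$ from $Q(x,b,\rho)$ with error probability at most $\eta$.
- **(Q2)** For $x\in L_{\rm no}$, the laws of $Q(x,0,\rho)$ and $Q(x,1,\rho)$ are within variational distance $\eta$.

**Theorem 3.** *Suppose that $L$ has a disclosure scheme with size $w$ and error $\eta$. Let $M,\lambda\ge1$ and $\Lambda:=w+\lambda+\log M$. Then $L$ has an SIP that satisfies (A), (B) and (D) with $\epsilon=2^{-\lambda}+O(\lambda^2\eta)$. The verifier has space $\mathrm{poly}(\Lambda)$, the total communication is $M\,\mathrm{poly}(\Lambda)$, and the simulator has space $O(m)+\mathrm{poly}(\Lambda)$.*

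We apply this theorem to two problems.

In the *index problem*, the stream is $z\in\{0,1\}^n$ followed by an index $i$, and the claim is $z_i=1$. Without a prover, it needs space $\Omega(n)$.

In the *bipartite collision problem*, the stream gives the left halves and then the right halves of $n$ words of $\log n$ bits. The list of words is promised to be one-to-one (yes) or two-to-one (no). Without a prover, it needs space $n^{\Omega(1)}$ [23].

**Corollary 3.** *For $M\le n$, both problems have SIPs that satisfy (A), (B) and (D) with error $n^{-\omega(1)}$, verifier space $S$ and communication $MS$. Here $S=2^{O(\sqrt{\log n\log\log n})}$ for the index problem, and $S=\mathrm{polylog}\,n$ for the bipartite collision problem.*

*Proof.* We give two disclosure schemes and apply Theorem 3 with $\lambda=\lceil\log^2n\rceil$.

For the index problem, we put the matching-vector scheme of [24], [25] in streaming form. With the vectors of Proposition 2, let $\bar u_i:=(1,-u_i)$ and $\bar v_j:=(1,v_j)$. Then $\langle\bar u_i,\bar v_i\rangle=1$. For $j\ne i$, the product $\langle\bar u_i,\bar v_j\rangle$ vanishes modulo 2 or modulo 3. For $\rho\in\mathbb Z_2^{d+1}$, define
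$$\Phi(\rho):=\sum_jz_j(-1)^{\langle\rho,\bar v_j\rangle}\bar v_j\in\mathbb Z_3^{d+1}.$$
In the following difference, every term with $j\neq i$ vanishes:
$$\langle\bar u_i,\Phi(\rho)-\Phi(\rho+\bar u_i)\rangle=2z_i(-1)^{\langle\rho,\bar v_i\rangle}\pmod3.\tag{1}$$
The algorithm accumulates $\Phi(\rho)$ while reading $z$. After reading $i$, it outputs $\rho':=\rho+b\bar u_i\bmod2$ and $\xi:=\langle\bar u_i,\Phi(\rho)\rangle\bmod3$.

By (1), we have $\xi-\langle\bar u_i,\Phi(\rho')\rangle=\pm2bz_i$. When $z_i=1$, this determines $b$. When $z_i=0$, the value $\xi$ is a fixed function of the uniform vector $\rho'$. Hence $\eta=0$ and $w=\mathrm{poly}(d)$.

For the collision problem, draw positions $j_1,\dots,j_\lambda$ and vectors $\zeta_1,\dots,\zeta_\lambda$, all uniform in $\{0,1\}^{\log n}$. Output the words at these positions, the vectors $\zeta_l$, and the bit $b\oplus\bigoplus_l\langle\zeta_l,j_l\rangle$.

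In the one-to-one case, the words determine the positions, and hence $b$. In the two-to-one case, the last bit is uniform given the other outputs, unless every $\zeta_l$ is orthogonal to the sum of the two positions of its word. This exception has probability $2^{-\lambda}$. Hence $\eta\le2^{-\lambda}$. ∎

## VI. Selection protocol and oblivious transfer

### A. Protocol and statements of lemmas

Fix integers $\kappa,M\ge1$, and define
$$K:=2\kappa+1,\qquad k:=16(\kappa+\lceil\log M\rceil+2),\qquad N:=\Big\lceil\frac{4M+3}{k}\Big\rceil+1.$$
Let $\mathbb F$ be the field with $q:=2^k$ elements, and let $\theta:=q^{-1/4}$. Then $N\le2M$ and $\theta\le2^{-4\kappa-8}M^{-4}$.

The verifier holds a bit $b$. The protocol $\mathrm{Sel}(b)$ repeats the following round for $i=1,\dots,K$.

1. $P$ streams the coefficients of a uniform polynomial $R_i$ over $\mathbb F$ of degree less than $N$. $V$ draws a uniform $r_i\in\mathbb F$ and computes $y_i:=R_i(r_i)$ by Horner's rule.
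2. $P$ sends a uniform $\Delta_i\in\mathbb F\setminus\{0\}$. $V$ draws a uniform bit $c_i$ and sends $u_i:=r_i+c_i\Delta_i$.
3. $P$ announces "test" or "use", each with probability $1/2$. On "test", $V$ sends $(c_i,y_i)$, and $P$ aborts unless $y_i=R_i(u_i+c_i\Delta_i)$. On "use", $V$ sends $d_i:=b\oplus c_i$, padded to the same length.

The transcript defines two keys $Y_0,Y_1\in\mathbb F^K$ by
$$Y_{\beta,i}:=R_i\big(u_i+(\beta\oplus d_i)\Delta_i\big)$$
in the used rounds, and $Y_{\beta,i}:=0$ in the tested rounds. The honest verifier knows $Y_b$, because $Y_{b,i}=y_i$ in every used round. It needs space $O(Kk)$, and the communication is $O(K(M+k))$.

The *extractor* plays the honest prover and looks ahead once per round, a device familiar from [26]. After receiving $u_i$, it copies the state of $\tilde V$, announces "test" to the copy, records the reply $(c_i',y_i')$, and discards the copy.

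Round $i$ is *good* when it is used and $y_i'=R_i(u_i+c_i'\Delta_i)$. The extractor outputs $b^*:=c_i'\oplus d_i$ for the first good round $i$, and $b^*:=0$ if no round is good. The look-ahead has no effect on the actual execution.

**Lemma 1.** *The view of an arbitrary prover in $\mathrm{Sel}(b)$ has the same law for $b=0$ and $b=1$.*

*Proof.* Since $r_i$ is uniform and independent of $(R_i,\Delta_i)$, the pair $(u_i,c_i)$ is uniform given the prover's earlier view. The test reply $(c_i,R_i(u_i+c_i\Delta_i))$ does not involve $b$. The use reply $b\oplus c_i$ is uniform. ∎

In the next two lemmas, $\tilde V$ and a distinguisher $D$ that reads its view have space at most $M$ each. They start from arbitrary fixed states.

**Lemma 2.** *Let $Z_{\rm end}$ be the pair of states of $\tilde V$ and $D$ at the end of $\mathrm{Sel}$. Every randomized function $G$ satisfies*
$$\Pr\big[\text{no abort, and }G(Z_{\rm end},b^*,Y_{b^*})=Y_{1-b^*}\big]\le2^{-2\kappa}.$$

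The tests are needed because $b^*$ must be found from $\tilde V$ alone, although $D$ may remember a value of $R_i$ that $\tilde V$ does not.

To transfer one of two bits $\mu_0,\mu_1$, the parties run $\mathrm{Sel}(b)$. Then $P$ sends a uniform $a\in\{0,1\}^{Kk}$ and the two bits
$$e_\beta:=\mu_\beta\oplus\langle a,Y_\beta\rangle,\qquad\beta=0,1,$$
where the keys are read as binary vectors. The verifier recovers $\mu_b$. In the *simulated transfer*, the extractor replaces $e_{1-b^*}$ by a uniform bit, so it needs only $\mu_{b^*}$.

**Lemma 3.** *Fix $\mu_0$ and $\mu_1$. Consider the joint law of the abort indicator and the final states of $\tilde V$ and $D$. This law differs between the real and the simulated transfer by at most $2^{-\kappa}$ in variational distance.*

### B. Short lists

In this subsection, $R$ is a uniform polynomial of degree less than $N$. The variable $Z$ is jointly distributed with $R$ and takes at most $2^{2M}$ values. We call a value $z$ *typical* when $\Pr[Z=z]\ge\theta2^{-2M}$. Thus $Z$ is atypical with probability at most $\theta$. Define the list
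$$\Gamma(z):=\Big\{r\in\mathbb F:\ \max_y\Pr[R(r)=y\mid Z=z]\ge\theta\Big\}.$$

**Lemma 4.** *Every typical $z$ satisfies $|\Gamma(z)|<\ell:=2N/\theta$.*

*Proof.* Suppose that there are distinct points $r_1,\dots,r_\ell$ and values $y_1,\dots,y_\ell$ with $\Pr[R(r_j)=y_j\mid Z=z]\ge\theta$ for all $j$. Let $X$ be the number of $j$ with $R(r_j)=y_j$. Then
$$\theta\ell\le\mathbb E[X\mid Z=z]\le N+\ell\Pr[X\ge N\mid Z=z].$$
Since $N=\theta\ell/2$, the last probability is at least $\theta/2$. As $z$ is typical,
$$\Pr[X\ge N]\ge\theta^22^{-2M-1}=q^{-1/2}2^{-2M-1}.\tag{2}$$

On the other hand, the values of $R$ at any $N$ distinct points are independent and uniform. Hence
$$\Pr[X\ge N]\le\binom{\ell}{N}q^{-N}\le\big(2e\,q^{-3/4}\big)^N\le q^{-N/2}.\tag{3}$$
Together, (2) and (3) give $k(N-1)\le4M+2$, which contradicts the choice of $N$. ∎

**Lemma 5.** *Let $\Delta$ be uniform on $\mathbb F\setminus\{0\}$ and independent of $(R,Z)$. Let $(u,t_0,t_1)$ be a randomized function of $(Z,\Delta)$. Then*
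$$\Pr[R(u)=t_0\text{ and }R(u+\Delta)=t_1]\le3\theta.$$

*Proof.* The atypical values of $Z$ contribute at most $\theta$. Fix a typical value $z$. By Lemma 4, the probability that $\Delta$ is the difference of two points of $\Gamma(z)$ is at most
$$\frac{\ell^2}{2(q-1)}\le\frac{\ell^2}{q}=4N^2\theta^2\le\theta.$$
Otherwise, at least one of $u$ and $u+\Delta$ lies outside $\Gamma(z)$. Given $Z=z$, the tuple $(\Delta,u,t_0,t_1)$ is independent of $R$. So the prediction at the first such point is correct with probability less than $\theta$. ∎

### C. Proof of Lemma 2

**Step 1: Existence of a good round.** Condition on the execution up to and including $u_i$. Let $p$ be the conditional probability that $\tilde V$ answers a test correctly. The look-ahead reply is correct with the same probability. Hence the probability that round $i$ neither aborts nor is good is at most $p/2+(1-p)/2=1/2$. Therefore
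$$\Pr[\text{no abort and no good round}]\le2^{-K}.\tag{4}$$

**Step 2: Evaluation for a fixed first good round.** Fix $i$ and condition on the complete history before round $i$. The polynomial $R_i$ is still uniform. Let $Z$ be the pair of states of $\tilde V$ and $D$ just after $R_i$ has been streamed.

Consider the following procedure, which is given $(Z,\Delta_i)$ but not $R_i$.

1. It runs $\tilde V$ and $D$ to obtain $u_i$ and the look-ahead reply $(c_i',y_i')$.
2. It announces "use", obtains $d_i$, and plays the later rounds with fresh polynomials. This gives $Z_{\rm end}$.
3. It sets $\hat b:=c_i'\oplus d_i$ and forms $Y_{\hat b}$, taking $y_i'$ as the $i$-th coordinate. It can compute all the other coordinates.
4. It evaluates $G(Z_{\rm end},\hat b,Y_{\hat b})$. It predicts $y_i'$ at the point $u_i+c_i'\Delta_i$, and the $i$-th coordinate of the output of $G$ at the point $u_i+(1\oplus c_i')\Delta_i$.

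Couple this procedure with the true experiment by using the same coins. Suppose that, in the true experiment, $i$ is the first good round, no abort occurs, and $G$ succeeds. Then the procedure gives $G$ exactly its true arguments, and both predictions are correct. By Lemma 5, this event has probability at most $3\theta$.

**Step 3: Summation.** Summing over $i$ and adding (4), we obtain
$$2^{-K}+3K\theta\le2^{-2\kappa-1}+3(2\kappa+1)2^{-4\kappa-8}\le2^{-2\kappa}.\qquad∎$$

### D. Proof of Lemma 3

The two experiments coincide when $\mathrm{Sel}$ aborts. Put $W:=(Z_{\rm end},b^*,Y_{b^*})$ and
$$p_W(y):=\Pr[\text{no abort},\ Y_{1-b^*}=y\mid W].$$
When there is no abort, the final states are a randomized function of $W$, $a$ and the bit $\langle a,Y_{1-b^*}\rangle$. The simulation replaces this bit by a uniform one. By the Cauchy–Schwarz inequality and Parseval's identity, the distance is at most
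$$\frac12\,\mathbb E_{W,a}\Big|\sum_yp_W(y)(-1)^{\langle a,y\rangle}\Big|\le\frac12\Big(\mathbb E_W\sum_yp_W(y)^2\Big)^{1/2}\le\frac12\Big(\mathbb E_W\max_yp_W(y)\Big)^{1/2}.$$
The last expectation is the success probability of the best function $G$ in Lemma 2. Hence the distance is at most $2^{-\kappa}$. ∎

## VII. Proof of Theorem 1

We take $\kappa:=\lceil c\Lambda\rceil$, where the constant $c$ is fixed in Step 7.

**Step 1: Reduction of the error.** Run $O(\lambda)$ independent copies of the given proof, and take the majority verdict. The copies read the input in parallel and then interact one after another. For $x\in L_{\rm no}$, each copy accepts with probability at most $2/5$ given the earlier ones, because its coins have not yet affected the prover's view. Hence both errors become at most $2^{-\lambda-2}$.

We write $(P_0,V_0)$ and $f$ for this amplified proof. Its space is $O(\lambda s)$, and it has $(T+1)\,\mathrm{poly}(\Lambda)$ instructions after the pass. We extend $P_0$ arbitrarily so that it answers every sequence of messages.

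**Step 2: Protocol with a trusted device.** The device works in the following stages.

- **(S0)** Before the pass, it draws $\rho$, stores it, and gives it to $V$.
- **(S1)** After the pass, $V$ hands in a string $\sigma$. The device stores $\sigma$ and copies it into its working registers.
- **(S2)** In one stage per instruction, it executes the remaining program of $V_0$. It tosses the coins itself and exchanges the messages with $P$, while $V$ receives nothing. Let $v$ be the resulting verdict.
- **(S3)** It gives $(\rho,\sigma)$ to $P$.
- **(S4)** $P$ hands in a bit $g$, and $V$ receives $v\wedge g$.

The honest verifier hands in $\sigma=f(x,\rho)$ and accepts when it receives 1. The honest prover plays $P_0$ in (S2), and sets $g=1$ exactly when $\sigma=f(x,\rho)$. A dishonest party may abort at any stage.

Completeness is inherited from $(P_0,V_0)$. So is soundness, because until $v$ is fixed the prover sees only what it would see against $V_0$.

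Now let $x\in L_{\rm yes}$, and let the verifier be dishonest. Let $v^\circ$ be the verdict obtained from $f(x,\rho)$ with the same coins of the device and of $P_0$. It has the law of the honest verdict, and $g=1$ implies $v=v^\circ$. Hence
$$\Pr[v\wedge g\ne g]\le\Pr[v^\circ=0]\le2^{-\lambda-2}.\tag{5}$$
Up to this error, the verifier receives only a uniform $\rho$ and the indicator of $\sigma=f(x,\rho)$. A simulator produces both by drawing $\rho$ and computing $f(x,\rho)$ during its pass.

**Step 3: Removal of the device's memory.** We use the manipulation detection code of [27]. Regard the memory of the device as an element $\omega$ of $\mathrm{GF}(2^\nu)$, where $\kappa+1\le\nu\le\mathrm{poly}(\Lambda)$. After each stage, encode it as $(\omega,z,z^3+\omega z)$ with a fresh uniform $z$. Give the two parties uniform additive shares of this triple.

Each stage now becomes a memoryless randomized function. It takes the two shares and the inputs of the stage, and adds the shares. If the sum is not a valid triple, it tells both parties to abort. Otherwise, it performs the stage and returns the outputs with new shares. Stage (S0) takes no shares. Each of these functions has a circuit of size $\mathrm{poly}(\Lambda)$.

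The share of a dishonest party is uniform and independent of the triple. So any offset $(\alpha,\beta,\gamma)$ that this party adds is independent of $z$ given $\omega$. The altered triple is valid only if
$$\beta z^2+(\beta^2+\alpha)z+\beta^3+(\omega+\alpha)\beta+\gamma=0.$$
For a nonzero offset, the left side is a nonzero polynomial in $z$ of degree at most 2. Hence the alteration is undetected with probability at most $2^{-\kappa}$.

Thus, with error $2^{-\kappa}$ per stage, this protocol is simulated from the device. The simulation hands the dishonest party uniform shares, and aborts whenever that party returns a different share.

**Step 4: Actual protocol.** Replace each function of Step 3 by the protocol of Proposition 1, with $P$ as the sender in all transfers. Execute the transfers one at a time by the protocol of Section VI.

Between stages, the verifier keeps only its share, its inputs and outputs, and counters. Each stage needs space $\mathrm{poly}(\Lambda)$ and communication $M\,\mathrm{poly}(\Lambda)$. This proves the first two cost bounds. Honest transfers are always correct, so completeness holds up to the errors of Proposition 1.

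**Step 5: Soundness.** We convert any prover into a prover that uses ideal transfers. In each transfer, the new prover generates the verifier's messages of $\mathrm{Sel}(0)$ by itself. It then submits
$$\mu_\beta:=e_\beta\oplus\langle a,Y_\beta\rangle,\qquad\beta=0,1,$$
to the ideal transfer. By Lemma 1, the generated messages have the correct law for either choice bit $b$. The real verifier would output exactly $\mu_b$. So the conversion has no error.

Proposition 1 and Step 3 then reduce soundness to Step 2, with error $2\cdot2^{-\kappa}$ per stage.

**Step 6: Zero-knowledge.** Fix $x\in L_{\rm yes}$, $\tilde V$ and $D$. Let $H_j$ be the experiment in which the first $j$ transfers are simulated and all others are real. The prover's remaining program is honest in every $H_j$.

The experiments $H_{j-1}$ and $H_j$ agree before the $j$-th transfer, and we condition on that common history. The prover never uses the polynomials or keys of a transfer after it ends. Hence the rest of the experiment depends on the $j$-th transfer only through the abort indicator and the states of $\tilde V$ and $D$. By Lemma 3, the acceptance probability of $D$ changes by at most $2^{-\kappa}$.

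In the last experiment, each transfer uses only $\mu_{b^*}$. So $\tilde V$ together with the extractor is an adversary that uses ideal transfers and outputs a view. Apply to this adversary the straight-line simulators of Proposition 1, then the simulation of Step 3, and then that of Step 2. The law of the view changes by at most $2\cdot2^{-\kappa}$ per stage, plus the error in (5).

The resulting simulator does not depend on $D$. It needs $x$ only to feed it to $\tilde V$ and to compute $f(x,\rho)$, and it does both in the same pass. It holds two states of $\tilde V$ and $\mathrm{poly}(\Lambda)$ further bits. It reads the current polynomial $R_i$ from its random string. This proves the third cost bound.

**Step 7: Total error.** Since $T\le2^s$, the total number of stages and transfers is at most $2^s\,\mathrm{poly}(\Lambda,\kappa)$. For a sufficiently large constant $c$, the errors of order $2^{-\kappa}$ above sum to at most $2^{-\lambda-1}$. Hence (A), (B) and (C) hold with $\epsilon=2^{-\lambda}$. ∎

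## VIII. Proof of Theorem 3

Against an unrestricted distinguisher, the prover can hide nothing in its messages. We therefore arrange that its only message that depends on $x$, apart from an abort, is a value that the simulator can compute. The verifier *commits* to a bit $b$ by running $\mathrm{Sel}(b)$, and *opens* it by sending $(b,Y_b)$. Again $\kappa:=\lceil c\Lambda\rceil$ for a sufficiently large constant $c$.

**Step 1: Protocol.** Put $h:=\lambda+8$, $t:=6(\lambda+2)$ and $J:=8t$. Fix distinct nonzero points $\alpha_1,\dots,\alpha_J$ of $E:=\mathrm{GF}(2^h)$. Let $\mathcal C$ be the Reed–Solomon code of polynomials of degree at most $t$ on these points. Its minimum distance is $7t$.

For $\varphi\in E$ and $\rho\in\{0,1\}^{hw}$, let $\mathbf Q(x,\varphi,\rho)$ denote $h$ runs of the disclosure scheme, one for each bit of $\varphi$.

1. $V$ draws uniform polynomials $\pi,\pi'$ over $E$ of degree at most $t$, and uniform strings $\rho_1,\dots,\rho_J$. It commits to every bit of every record $(\pi(\alpha_j),\pi'(\alpha_j),\rho_j)$. Then $P$ sends uniform strings $\tau_1,\dots,\tau_J\in\{0,1\}^{hw}$.
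2. $V$ reads $x$ and sends $Q_j:=\mathbf Q(x,\pi(\alpha_j),\rho_j\oplus\tau_j)$ for all $j$.
3. $P$ sends a uniform $\gamma\in E$. $V$ sends the $t+1$ coefficients of $H:=\pi'+\gamma\pi$.
4. $P$ sends $t$ independent uniform indices, and $V$ opens each selected record once. $P$ aborts unless all keys are correct and each opened record agrees with $Q_j$ and $H(\alpha_j)$.
5. $P$ decodes every $Q_j$ to a value $\hat\varphi_j\in E$. If a codeword lies within distance $3t$ of $(\hat\varphi_j)_j$, it is unique, and $P$ sends the value of its polynomial at 0. Otherwise, $P$ sends 0. $V$ accepts when it receives $\pi(0)$.

Items 3 and 4 form the standard proximity test by a random linear combination, as used in [28]. There are $\mathrm{poly}(\Lambda)$ commitments, so the bounds on the verifier's space and on the communication hold. By (Q1), the completeness error is at most $Jh\eta$.

**Step 2: Soundness.** Let $x\in L_{\rm no}$. By Lemma 1, the prover's view in item 1 is independent of the records. Given this view, $\pi$, $\pi'$ and the strings $\rho_j\oplus\tau_j$ are independent and uniform. By (Q2), the law of $(\pi,\pi',Q_1,\dots,Q_J)$ is then within $Jh\eta$ of a law under which $(Q_j)_j$ is independent of $(\pi,\pi')$.

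The rest of the prover's view can be generated from these variables. An opened $\rho_j$ is drawn from its conditional law given $\pi(\alpha_j)$, $Q_j$ and $\tau_j$. The keys are functions of the earlier view and the opened bits.

Apply the same generation to the independent law. The view then depends on $(\pi,\pi')$ only through $H$ and at most $t$ values $\pi(\alpha_j)$. Here $H$ is uniform and independent of $\pi$, and $t$ values at nonzero points are independent of $\pi(0)$. Hence the soundness error is at most $2^{-h}+Jh\eta$.

**Step 3: Simulator.** In item 1, the simulator acts as the extractor. It stores both keys of every commitment and the extracted records $(\varphi_j,\varphi_j',\rho_j^*)$. During the pass, it computes
$$Q_j^*:=\mathbf Q(x,\varphi_j,\rho_j^*\oplus\tau_j)\qquad\text{for all }j.$$
It follows the honest prover with two changes. In item 4, it compares $Q_j$ with $Q_j^*$ instead of recomputing $Q_j$ from the opened record. In item 5, it uses $(\varphi_j)_j$ instead of $(\hat\varphi_j)_j$. Its space is $O(m)+\mathrm{poly}(\Lambda)$.

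**Step 4: Exceptional events.** Let $x\in L_{\rm yes}$. Couple the simulation with a real execution in which the extractor runs alongside. The two agree up to the prover's checks in item 4. Define
$$B:=\{j:\ Q_j\ne Q_j^*\ \text{ or }\ H(\alpha_j)\ne\varphi_j'+\gamma\varphi_j\}.$$
We exclude four events.

- **(E1)** *In item 4, $\tilde V$ gives a correct key for a bit that differs from the extracted bit.* Fix one commitment and the history before it. The execution from its end until the opening does not use its keys, so this part of the execution is a function $G$ as in Lemma 2. Hence (E1) has probability at most $\mathrm{poly}(\Lambda)\,2^{-2\kappa}\le2^{-\lambda-2}$.
- **(E2)** *Some $Q_j^*$ is not decoded to $\varphi_j$.* The strings $\tau_j$ are uniform and independent of the extracted records. By (Q1), this event has probability at most $Jh\eta$.
- **(E3)** *The word $(\varphi_j)_j$ is at distance more than $2t$ from $\mathcal C$, but $(\varphi_j'+\gamma\varphi_j)_j$ is within distance $t$ of $\mathcal C$.* If the latter held for two values of $\gamma$, subtraction would put $(\varphi_j)_j$ within distance $2t$ of $\mathcal C$. Hence this event has probability at most $2^{-h}$.
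- **(E4)** *We have $|B|>t$, but no selected index lies in $B$.* The set $B$ is fixed before the indices are drawn. Hence this event has probability at most $(7/8)^t\le2^{-\lambda-2}$.

**Step 5: Comparison of the views.** Suppose that none of these events occurs. If some key is wrong, both executions abort. Otherwise, the opened records equal the extracted ones, so both executions make the same decision in item 4.

If they continue, no selected index lies in $B$, and hence $|B|\le t$. Thus $(\varphi_j'+\gamma\varphi_j)_j$ is within distance $t$ of the codeword of $H$. Since (E3) does not occur, $(\varphi_j)_j$ is within distance $2t$ of the codeword of some polynomial $\pi^*$.

For $j\notin B$, we have $Q_j=Q_j^*$, and hence $\hat\varphi_j=\varphi_j$. So $(\hat\varphi_j)_j$ is within distance $3t$ of the same codeword. Therefore, the prover and the simulator both send $\pi^*(0)$.

The two views coincide except with probability $2^{-\lambda}+Jh\eta$. Since $Jh=O(\lambda^2)$, Condition (D) holds. ∎

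## IX. Conclusion

We have shown that zero-knowledge does not reduce the class of problems that a streaming verifier can check. The conversion has negligible error, and for input-first proofs it needs no message whose length grows linearly with the input. We have also obtained statistical zero-knowledge for every problem with a small disclosure scheme, including the index problem.

These results have a cost. Our protocols use more rounds than those of [3], their setup is interactive, and we have not optimized the polynomial in the verifier's space. We have not obtained perfect zero-knowledge, and we do not claim that every SIP can be made statistically zero-knowledge. By Theorem 3, any smaller disclosure scheme for the index problem would directly reduce the space in Corollary 3.
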